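# On the Approximability of Robust Network Design below the Logarithmic Barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** In robust network design with dynamic fractional routing, link capacities must support every traffic vector of a polytope, at minimum congestion or minimum linear cost. The best known approximation ratio is the $O(\log n)$ achieved by static routing. Al-Najjar, Ben-Ameur and Leguay proved an $\Omega(\log n/\log\log n)$ lower bound under the Exponential Time Hypothesis (ETH). We give two algorithms that go below $\log n$. First, on every undirected graph and for every $\varepsilon>0$, the asymmetric hose model and all single-sink and single-commodity polytopes can be approximated within $\varepsilon\log n$ in quasi-polynomial time. This follows from a structural theorem: every graph has a congestion approximator of quality $\varepsilon\log n$ made of quasi-polynomially many cuts. Second, for arbitrary polytopes on planar and minor-free graphs, we obtain an $O(\log n/\log\log n)$-approximation in polynomial time. This matches the lower bound and settles the approximability of the problem on these graphs.

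## 1. Introduction

Link capacities are bought long before the traffic they will carry is known. Robust network design deals with this by asking for capacities that suffice for every traffic vector in a prescribed set.

Let $G=(V,E)$ be a connected undirected graph with $n$ vertices. A commodity is a pair of vertices. The traffic vector $d\ge0$ ranges over a polytope $\mathcal D$ given by linear inequalities, possibly with auxiliary variables [6]. Let $\mathcal U(\mathcal D)$ be the set of capacity vectors $u$ in which every $d\in\mathcal D$ can be routed fractionally. There are two usual objectives over $u\in\mathcal U(\mathcal D)$. One is a *linear cost* $\sum_e\lambda_eu_e$. The other is the *congestion* $\max_e u_e/c_e$ with respect to given capacities $c$, whose optimal value is to be estimated.

Three families of uncertainty sets have received particular attention.

- In the *asymmetric hose model* [12], $\mathcal D=\{d\ge0:\sum_jd_{ij}\le p_i,\ \sum_id_{ij}\le q_j\}$.
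- In a *single-sink* instance, all commodities share an endpoint and $\mathcal D$ is otherwise arbitrary.
- In the *single-commodity* model [7], a supply vector $b$ with $\sum_vb_v=0$ ranges over a polytope, and any source may serve any sink. This includes the single-sink case.

The routing here is *dynamic*: it may depend on $d$. A *static* routing fixes one unit flow per commodity in advance. Static routing gives an $O(\log n)$-approximation for both objectives [8, 21], and it cannot give more. Its loss is $\Omega(\log n)$ on planar graphs [20] and in the hose model [15]. On the other side, Al-Najjar, Ben-Ameur and Leguay [1] ruled out constant factors, and proved an $\Omega(\log n/\log\log n)$ lower bound under ETH. The remaining gap is small, but it decides whether an efficient algorithm can ever guarantee asymptotically more than static routing does. We show that it can.

### 1.1. Our contributions

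- For every $\varepsilon>0$ and every capacitated graph, we compute in quasi-polynomial time a list of cuts that determines the congestion of every supply vector within a factor $\varepsilon\log n$ (Theorem 2.1). To our knowledge, no list of subexponential size was known to improve on the $O(\log n)$ of Räcke's trees.

- We deduce an $\varepsilon\log n$-approximation in quasi-polynomial time for the hose, single-sink and single-commodity models, on all graphs and for both objectives. In time $2^{n^{o(1)}}$ the ratio becomes $O(\log n/\log\log n)$ (Theorem 3.1 and Corollary 3.1).

- For arbitrary polytopes on graphs excluding a fixed minor, we give a randomized polynomial-time $O(\log n/\log\log n)$-approximation for both objectives (Theorem 4.1). The hard instances of [1] are series-parallel, so this ratio is optimal under randomized ETH. In particular, $O(\log n)$ is not tight on the class of graphs used in [1].

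We do not settle the case where both the graph and the polytope are arbitrary. We also do not know whether the first two results hold in polynomial time.

### 1.2. Related work

The problem is coNP-hard even in the single-source hose model [9]. The $O(\log n)$ ratio for linear costs is due to Gupta (see [8, 15]) and uses the tree embeddings of [14]. The same ratio for congestion is due to Räcke [21]. By [1, Lemma 4.1], an $\alpha$-approximation for linear costs yields an $\alpha$-approximation for congestion on the same graph. Directed graphs are studied in [2].

A list of cuts that approximates the congestion of all supply vectors is called a *congestion approximator* [22]. Work on these objects has mostly sought faster constructions at polylogarithmic quality. We spend more time in order to improve the quality.

Section 2 borrows several ideas. The passage from edge lengths to capacities is Räcke's [21]. Enumerating a net of the top eigenspace is due to Kolla [18] and to Arora, Barak and Steurer [3], who also decompose a graph into parts with few large eigenvalues. Splitting a measure until every part is concentrated appears in the work of Austin [5], and is related to Eldan's localization [13]. The deduction of fast mixing from a log-Sobolev inequality is classical [11], and Lemma 2.5 is a bound of Varopoulos–Carne type. Section 4 uses the decompositions of [10, 17], and groups scales by the volume of balls as in measured descent [19].

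Throughout, $n$ exceeds a suitable constant. We describe the algorithms in exact real arithmetic and do not track rounding errors.

## 2. From log-Sobolev pieces to a short list of cuts

Let $\delta(S)$ be the set of edges leaving $S\subseteq V$. For $f:V\to\mathbb R$ and $e=xx'$, put $\nabla_ef=|f(x)-f(x')|$ and $\mathrm{TV}(f)=\sum_ec_e\nabla_ef$.

**Theorem 2.1.** *Let $\Lambda$ be an integer with $2\le\Lambda\le(\ln n)^{1/7}$. Given $G$ and $c\ge0$, one can compute a family $\mathcal S$ of vertex sets with the following property. For every $S\subseteq V$ there are $a_0\in\mathbb R$ and $a_U\ge0$ such that*
$$\mathbf 1_S=a_0+\sum_{U\in\mathcal S}a_U\mathbf 1_U,\qquad \sum_{U\in\mathcal S}a_U\,c(\delta(U))\le\alpha\,c(\delta(S)),\qquad \alpha=O\Big(\frac{\log n}{\log\Lambda}\Big).$$
*The running time is $\exp\big((\log n)^{O(\Lambda^6)}\big)$ times a polynomial in the input size.*

Räcke's bound can be read as a telescoping sum over a hierarchy of clusters, in which $\mathbf 1_S$ is approximated by a constant on each cluster. We use fractional clusters on which the random walk mixes quickly. On such a cluster, a short list of functions contains a much better approximation of $\mathbf 1_S$ than a constant. The theorem will follow from an averaged version.

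**Lemma 2.1.** *Let $G$ be a connected simple graph with capacities $c_e\ge1$. Suppose that $N=2\sum_ec_e$ is large and $2\le\Lambda\le(\ln N)^{1/7}$. In time $\exp((\log N)^{O(\Lambda^6)})$ one can compute a family $\mathcal F$ of functions on $V$ and a vector $y\in\mathbb R_+^E$ such that:*

- *$\sum_ey_e=O(N\log N/\log\Lambda)$;*
- *every non-constant $f:V\to\{0,1\}$ is a sum of members of $\mathcal F$ whose total variations add up to at most $\sum_ey_e\nabla_ef$.*

*Proof of Theorem 2.1.* We treat each component of the support of $c$ separately, and add these components and their complements to $\mathcal S$. So assume $c>0$. Let $M=n^2$, which bounds the number of edges.

For a power of two $\tau$, contract the edges of capacity more than $\tau$ and raise all capacities below $\tau/M$ to $\tau/M$. A cut with capacity in $(\tau/2,\tau]$ survives, and its capacity grows by a factor of at most 4. Every cut of the new graph is a cut of $G$ of no larger capacity. Only polynomially many values of $\tau$ are relevant. After scaling, we may therefore assume $1\le c_e\le M$.

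Let $w\ge0$ satisfy $\sum_ec_ew_e=1$. Replace each edge $e$ by a path of $\lfloor M^2w_e\rfloor+2$ edges of capacity $c_e$. The new graph has $2M^2\le N\le6M^2$. Apply Lemma 2.1 to it, and let $y_e$ be the mean of the resulting vector along the path of $e$. Then
$$\sum_ew_ey_e\le\alpha_0=O(\log n/\log\Lambda),\qquad y_e\le M^2\alpha_0c_e.$$
Extend a cut $S$ to the new graph by cutting the path of each $e\in\delta(S)$ at its cheapest edge. Restricting a function to $V$ does not increase its total variation. Hence $\mathbf 1_S$ is a sum of restricted members of $\mathcal F$, of total variation at most $y(\delta(S))$ in all.

The multiplicative weights method [4] now produces polynomially many vectors $w$ such that the average of the corresponding vectors $y$ is at most $2\alpha_0c$. For each $S$, one of them has $y(\delta(S))\le2\alpha_0c(\delta(S))$.

Let $\mathcal S$ consist of the sets $\{\varphi>z\}$, for all $z$ and all functions $\varphi$ so obtained. Each $\varphi$ is a constant plus a non-negative combination of the indicators of these sets, of total capacity exactly $\mathrm{TV}(\varphi)$. ∎

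The rest of this section proves Lemma 2.1. Let $\mathrm{dist}$ be the number of edges on a shortest path, and let $\pi(x)=\sum_{e\ni x}c_e$. Thus $\pi\ge1$, $\sum_x\pi(x)=N$ and $|V|\le N$.

A *piece* is a non-zero function $\psi:V\to\mathbb R_+$. It has mass $|\psi|=\sum_x\pi(x)\psi(x)$ and defines the probability measure $\nu=\pi\psi/|\psi|$. Norms and expectations in a piece refer to $\nu$. Write $a\|b=ab/(a+b)$, with the convention $0/0=0$.

The *walk* $P$ of the piece moves from $x$ to a neighbour $x'$ with probability
$$\frac{c_{xx'}\,(\psi(x)\|\psi(x'))}{2\pi(x)\psi(x)},$$
and otherwise stays at $x$. It is lazy and reversible for $\nu$, so its spectrum lies in $[0,1]$. We denote the stationary walk by $X_0,X_1,\dots$, and two independent samples of $\nu$ by $X,X'$. The Dirichlet form is
$$\mathcal E(g)=\langle g,(I-P)g\rangle=\frac1{2|\psi|}\sum_{e=xx'}c_e\,(\psi(x)\|\psi(x'))\,(\nabla_eg)^2 .$$
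Let $\mathrm{Ent}(g)=\mathbb E[g\ln g]-\mathbb Eg\,\ln\mathbb Eg$. For $g\ge0$, Jensen's inequality gives
$$\mathrm{Ent}(g^2)\ \ge\ \|g\|_2^2\ln\frac{\|g\|_2^2}{\|g\|_1^2}\ \ge\ \mathrm{Var}(g).\tag{1}$$

We measure how localized a piece is, and how large its boundary is, by
$$H(\psi)=\sum_x\pi(x)\psi(x)\ln\frac{N\psi(x)}{|\psi|},\qquad \Phi(\psi)=\sum_{e=xx'}c_e\frac{(\nabla_e\psi)^2}{\psi(x)+\psi(x')}.$$
Both are homogeneous of degree one. Moreover $0\le H(\psi)\le|\psi|\ln N$ and $0\le\Phi(\psi)\le|\psi|$. For probability vectors $p,q$, put $\chi(p,q)=\sum_z(p_z-q_z)^2/(p_z+q_z)$.

**Lemma 2.2.** *Let $K(x,\cdot)$ be a probability vector for each vertex $x$, and split $\psi$ into the pieces $\psi_z=\psi K(\cdot,z)$. Then*
$$\sum_zH(\psi_z)=H(\psi)+|\psi|\sum_z\mathrm{Ent}(K(\cdot,z)),$$
$$\sum_z\Phi(\psi_z)\le\Phi(\psi)+4\sum_{e=xx'}c_e\,(\psi(x)\|\psi(x'))\,\chi(K(x,\cdot),K(x',\cdot)).$$

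*Proof.* The first identity follows by expanding the logarithm. For the second, fix an edge and write $a=\psi(x)$, $b=\psi(x')$, $p=K(x,\cdot)$ and $q=K(x',\cdot)$. We have $(a-b)^2/(a+b)=a+b-4(a\|b)$, so only the terms $a\|b$ matter, and we may assume $a,b>0$.

Now $a\|b=\min_\xi\,(a\xi^2+b(1-\xi)^2)$, attained at $\xi=b/(a+b)$. Evaluating the corresponding quadratic of each pair $(ap_z,bq_z)$ at this $\xi$ gives
$$a\|b-\sum_z(ap_z\|bq_z)=(a\|b)^2\sum_z\frac{(p_z-q_z)^2}{ap_z+bq_z}.$$
Since $ap_z+bq_z\ge(a\|b)(p_z+q_z)$, this is at most $(a\|b)\chi(p,q)$. ∎

Fix an integer $t$ with $1\le t\le N^4$, and let $s_0=\lceil t\ln(10\ln N)\rceil$. For a piece, define
$$V_0=\{x:\nu(x)\ge N^{-10}\},\qquad F(x)=\mathbb E\,\mathrm{dist}(x,X').$$
Its *test functions* are $F^2$ and the functions $g_{x,s}=P^s(\mathbf 1_x/\nu(x))$ for $x\in V_0$ and $0\le s\le s_0$. They take values in $[0,N^{10}]$. The piece is *$t$-stable* if every test function satisfies the log-Sobolev inequality
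$$\mathrm{Ent}(g^2)\le t\,\mathcal E(g)+\tfrac14.\tag{2}$$
This can be checked in polynomial time. A piece supported on one vertex is always stable.

**Lemma 2.3.** *Any piece $\psi$ can be split in polynomial time into at most $2N$ $t$-stable pieces $\psi_i$ with*
$$t\sum_i\Phi(\psi_i)\le t\,\Phi(\psi)+32\Big(\sum_iH(\psi_i)-H(\psi)\Big)+|\psi|.$$

*Proof.* We maintain a splitting of $\psi$, starting from $\psi$ itself, and increase the sum of $\Gamma=H-t\Phi/32$ over its pieces.

Suppose that a current piece $\psi'$ of mass at least $|\psi|/(tN)$ violates (2) for some $g$. Put $p=g^2/(2N^{20})\le1/2$, and split $\psi'$ into $p\psi'$ and $(1-p)\psi'$. On each edge, the term $\chi$ of Lemma 2.2 is at most $4(\nabla_e\sqrt p)^2$. So the sum of $\Phi$ grows by at most $32|\psi'|\mathcal E(\sqrt p)$, while the sum of $H$ grows by at least $|\psi'|\mathrm{Ent}(p)$. The sum of $\Gamma$ therefore grows by at least $|\psi'|/(8N^{20})$.

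After each split, rescale the pieces by a basic optimal solution of the linear program
$$\max\Big\{\sum_ia_i\Gamma(\psi_i):\ \sum_ia_i\psi_i=\psi,\ a\ge0\Big\}.$$
This leaves at most $N$ pieces and does not decrease the objective. The objective stays between $-t|\psi|$ and $|\psi|\ln N$, so the process stops after polynomially many steps.

The remaining unstable pieces have total mass at most $|\psi|/t$. Replace their sum by its restrictions to single vertices. This adds at most $|\psi|/t$ to the sum of $\Phi$. It does not decrease the sum of $H$, since each of these pieces is thereby split into single vertices. ∎

Stability has two consequences. The second says that a slowly varying function is determined by few linear measurements.

**Lemma 2.4.** *Let $\psi$ be $t$-stable.*

*(a) $\|F\|_4^2\le\|F\|_2^2+t$.*

*(b) Let $s$ be a positive integer with $t/\Lambda^6\le s\le t$. One can compute an orthogonal projection $\Pi$ of $L^2(\nu)$, of rank $(\log N)^{O(\Lambda^6)}$, such that every $v$ with $|v|\le1$ and $\|\Pi v\|_2\le N^{-4}$ satisfies*
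$$\|v\|_2^2\le2\,\mathbb E|v(X_0)-v(X_s)|+4N^{-6}.$$

*Proof.* (a) As $F$ is 1-Lipschitz, $\mathcal E(F^2)\le\frac12\mathbb E(F(X_0)+F(X_1))^2\le2\|F\|_2^2$. By (1) and (2),
$$\|F\|_4^4-\|F\|_2^4=\mathrm{Var}(F^2)\le2t\|F\|_2^2+\tfrac14.$$

(b) Fix $x\in V_0$ and put $m_i=\|g_{x,i}\|_2^2$. Since $\|g_{x,i}\|_1=1$, we have $m_i\ge1$. Using $P^2\preceq P$, (1) and (2),
$$m_{i+1}\le m_i-\mathcal E(g_{x,i})\le m_i\Big(1-\frac{\ln m_i-1/4}{t}\Big).$$
Thus $\ln m_{i+1}-\frac14\le(1-\frac1t)(\ln m_i-\frac14)$. As $\ln m_0\le10\ln N$, we get $m_{s_0}\le e^{5/4}<4$.

It follows that the operator $Av=P^{s_0}(\mathbf 1_{V_0}v)$ has squared Hilbert–Schmidt norm $\sum_{x\in V_0}\nu(x)\|g_{x,s_0}\|_2^2\le4$. Let $\theta=2^{-1-s_0/s}$. Then $1/\theta=(\log N)^{O(\Lambda^6)}$, which is at most $N$ by the bound on $\Lambda$. Let $\Pi$ project onto the right singular vectors of $A$ with singular value greater than $\theta$. Its rank is at most $4/\theta^2$.

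For $v$ as in the statement,
$$\|P^{s_0}v\|_2\le\|Av\|_2+N^{-4.5}\le\theta\|v\|_2+2N^{-4}.$$
If $\|v\|_2\le2N^{-3}$, we are done. Otherwise $\|P^{s_0}v\|_2\le2\theta\|v\|_2$. Jensen's inequality for the spectral measure of $v$ then gives $\langle v,P^sv\rangle\le(2\theta)^{s/s_0}\|v\|_2^2=\frac12\|v\|_2^2$. Hence
$$\tfrac12\|v\|_2^2\le\langle v,(I-P^s)v\rangle=\tfrac12\mathbb E(v(X_0)-v(X_s))^2\le\mathbb E|v(X_0)-v(X_s)|.\qquad∎$$

We also need to bound how far the walk travels.

**Lemma 2.5.** *In any piece, let $g$ be 1-Lipschitz and let $\mu$ be a probability measure on the support of $\nu$. Then*
$$\mathbb E_{\mu P^s}\,g-\mathbb E_\mu\,g\le\sqrt{s\,\mathrm{KL}(\mu\,\|\,\nu)}+1.$$

*Proof.* Put $\mu_i=\mu P^i$, $k_i=\mathrm{KL}(\mu_i\|\nu)$ and $\gamma_i=\mathbb E_{\mu_i}(Pg-g)\in[-1,1]$. Consider the two laws $\mu_i(x)P(x,x')$ and $\mu_{i+1}(x')P(x',x)$ on pairs $(x,x')$. By reversibility, the divergence of the first from the second is $k_i-k_{i+1}$.

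The function $g(x')-g(x)$ is bounded by 1 on their supports. Its means under the two laws are $\gamma_i$ and $-\gamma_{i+1}$. Pinsker's inequality gives $\gamma_i+\gamma_{i+1}\le\sqrt{2(k_i-k_{i+1})}$. Summing over $i<s$ and applying Cauchy–Schwarz gives $2\sum_{i<s}\gamma_i\le\sqrt{2sk_0}+2$. ∎

We now build the hierarchy. Let $t_j=\Lambda^j$, and let $J$ be the least integer with $t_J\ge N^3$, so that $J=O(\log N/\log\Lambda)$. Level $J+1$ consists of the single piece $\psi\equiv1$. For $j=J,\dots,1$, we obtain level $j$ by splitting each piece of level $j+1$ in two steps.

1. Split it as in Lemma 2.2 with the kernel $K_j(x,z)=\pi(z)e^{-\mathrm{dist}(x,z)^2/t_j}/W_{t_j}(x)$, where $W_t(x)=\sum_z\pi(z)e^{-\mathrm{dist}(x,z)^2/t}$. We call the vertex $z$ the *centre* of the resulting piece.
2. Split each resulting piece into $t_j$-stable pieces by Lemma 2.3. They inherit its centre.

Level 0 consists of the restrictions of the pieces of level 1 to single vertices. The pieces of each level sum to 1, and there are $N^{O(\log N)}$ pieces in all.

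Draw $X$ from $\pi/N$. Then draw a nested chain of pieces $\Psi_J,\dots,\Psi_0$ with $\Pr[\Psi_j=\psi\mid X]=\psi(X)$. Given $\Psi_j=\psi$, the law of $X$ is the measure $\nu$ of $\psi$. Let $Y_j$ be the centre of $\Psi_j$; given $X$, it has law $K_j(X,\cdot)$. Define
$$r_j=\frac{\mathbb E\,\mathrm{dist}(X,Y_j)^2}{t_j},\qquad h_j=I(X;\Psi_j\mid\Psi_{j+1}),\qquad\phi_j=\frac{t_j}N\sum_{\psi\text{ at level }j}\Phi(\psi),$$
where $I$ is mutual information. Note that $\phi_0=1$. Also, $Nh_j$ is the increase of $\sum H$ from level $j+1$ to level $j$.

**Lemma 2.6.** $\sum_{j=1}^J(r_j+h_j+\phi_j)=O(\log N)$.

*Proof.* The chain rule gives $\sum_jh_j\le\ln N$. By Jensen's inequality, $r_j\le2\,\mathbb E\ln(W_{2t_j}(X)/W_{t_j}(X))$. As $W_t(x)$ increases with $t$ and lies in $[1,N]$, we get $\sum_jr_j\le2\ln N$.

Let $p=K_j(x,\cdot)$ and $q=K_j(x',\cdot)$ for an edge $xx'$, and put $\Delta_z=(\mathrm{dist}(x',z)^2-\mathrm{dist}(x,z)^2)/t_j$. Then $\ln(p_z/q_z)-\Delta_z$ does not depend on $z$, so
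$$2\chi(p,q)\le\sum_z(p_z-q_z)\ln\frac{p_z}{q_z}=\sum_z(p_z-q_z)\Delta_z\le\Big(\chi(p,q)\sum_z(p_z+q_z)\Delta_z^2\Big)^{1/2}.$$
Hence $\chi(p,q)\le\frac14\sum_z(p_z+q_z)\Delta_z^2$.

We have $t_j|\Delta_z|\le2\,\mathrm{dist}(x,z)+1$, and the same holds with $x'$ in place of $x$. Also, $\psi(x)\|\psi(x')$ sums to at most $1/2$ over a level. By Lemma 2.2, step 1 adds at most $N(4r_j+1)/t_j$ to $\sum\Phi$, and it does not decrease $\sum H$. With Lemma 2.3 this gives
$$\phi_j\le\phi_{j+1}/\Lambda+4r_j+32h_j+2,\qquad \phi_{J+1}=0.$$
Summing over $j$ proves the lemma. ∎

Next we attach a list of functions to each piece. Put
$$\partial_\psi(x)=\sum_{x'}c_{xx'}(\psi(x)-\psi(x'))_+,\qquad\mathrm{TV}_\psi(g)=\sum_{e=xx'}c_e\min(\psi(x),\psi(x'))\,\nabla_eg .$$
The product rule gives
$$\mathrm{TV}(\psi g)\le\mathrm{TV}_\psi(g)+\sum_x\partial_\psi(x)|g(x)|.\tag{3}$$

Let $\psi$ be a piece of level $j\in\{1,\dots,J\}$. Define $\kappa$ on its support by
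$$\pi\psi\kappa=\sum_{\psi'\text{ child of }\psi}\partial_{\psi'}.$$
Then $0\le\kappa\le1$ and $\partial_\psi\le\pi\psi\kappa$. Let $\sigma_\psi=\|\kappa\|_2$. Cauchy–Schwarz at each vertex gives $|\psi|\sigma_\psi^2\le2\sum_{\psi'}\Phi(\psi')$, where the sum runs over the children. Consequently,
$$\mathbb E\,\sigma_{\Psi_j}^2\le2\phi_{j-1}/t_{j-1}.\tag{4}$$
Set $a=\Lambda^2\sigma_\psi$, $\kappa^+=(\kappa-a)_+$ and $s=\max(1,t_j/\Lambda^6)$. Define the seminorm
$$R_\psi(g)=\mathrm{TV}_\psi(g)+|\psi|\,a\,\mathbb E|g(X_0)-g(X_s)|+|\psi|\,\mathbb E\big[\kappa^+(X)\,|g(X)-g(X')|\big].\tag{5}$$

**Lemma 2.7.** *One can compute a list $\mathcal A_\psi$ of $\exp((\log N)^{O(\Lambda^6)})$ functions with values in $[0,1]$ such that, for every $f:V\to\{0,1\}$, some $f_\psi\in\mathcal A_\psi$ satisfies*
$$\mathrm{TV}_\psi(f_\psi)+|\psi|\,\mathbb E\big[\kappa\,|f-f_\psi|\big]\le76R_\psi(f)+N^{-5}|\psi|.$$

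*Proof.* Take $\Pi$ from Lemma 2.4 and fix an orthonormal basis of its range. Consider the grid of mesh $N^{-5}$ in the cube $[-1,1]^{\mathrm{rank}\,\Pi}$. For each grid point, minimize $R_\psi(g)$ over the $g:V\to[0,1]$ for which every coordinate of $\Pi g$ is within $N^{-5}$ of that point. This is a linear program. If it is feasible, with optimal solution $g$, add to the list the truncation of $3g-1$ to $[0,1]$.

The function $f$ is feasible for one of these programs. Let $g$ be the optimal solution of that program, and let $f_\psi$ be the corresponding member of the list. Then
$$R_\psi(g)\le R_\psi(f),\qquad R_\psi(f_\psi)\le3R_\psi(f),\qquad\|\Pi(f-g)\|_2\le N^{-4}.$$
Since $f_\psi=f$ wherever $|f-g|\le1/3$, we have $|f-f_\psi|\le9(f-g)^2$. Put $v=f-f_\psi$. Lemma 2.4(b), applied to $f-g$, gives
$$|\psi|\,a\,\|v\|_1\le36R_\psi(f)+36\Lambda^2N^{-6}|\psi|.$$

Finally, use $\kappa\le a+\kappa^+$, $\mathbb E\kappa^+\le a$ and $|v(X)|\le|v(X)-v(X')|+|v(X')|$. These give
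$$\mathbb E[\kappa|v|]\le2a\|v\|_1+\mathbb E\big[\kappa^+(X)|v(X)-v(X')|\big].$$
The last term times $|\psi|$, together with $\mathrm{TV}_\psi(f_\psi)$, is at most $R_\psi(f)+R_\psi(f_\psi)\le4R_\psi(f)$. ∎

*Proof of Lemma 2.1.* For a piece $\psi$ of level 0, let $\mathcal A_\psi$ consist of the constants 0 and 1, and let $f_\psi$ be the value of $f$ on its vertex. The family $\mathcal F$ contains:

- the functions $\psi g$, for $\psi$ of level $J$ and $g\in\mathcal A_\psi$;
- the functions $\psi'(g'-g)$, for $\psi'$ of level less than $J$ with parent $\psi$, and $g'\in\mathcal A_{\psi'}$, $g\in\mathcal A_\psi$.

Since children sum to their parent, every $f:V\to\{0,1\}$ telescopes as
$$f=\sum_{\psi\text{ at level }J}\psi f_\psi+\sum_{\psi'\text{ below level }J}\psi'\,(f_{\psi'}-f_{\mathrm{parent}(\psi')}).$$

Apply (3) to each term, using $|f_{\psi'}-f_\psi|\le|f-f_{\psi'}|+|f-f_\psi|$. The sum of $\mathrm{TV}_{\psi'}$ over the children of $\psi$ is at most $\mathrm{TV}_\psi$. So the total variations add up to at most
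$$2\sum_{\psi\text{ at levels }1,\dots,J}\Big(\mathrm{TV}_\psi(f_\psi)+|\psi|\,\mathbb E[\kappa|f-f_\psi|]\Big)+\sum_{\psi\text{ at level }J}\sum_x\partial_\psi(x).$$
By Cauchy–Schwarz, the last sum is at most $N\sqrt{\phi_J/t_J}\le1$. By Lemma 2.7, the whole expression is at most $152\sum_\psi R_\psi(f)+2$. If $f$ is not constant, then $2\le2\,\mathrm{TV}(f)$.

Each $R_\psi(f)$ is a non-negative combination of terms $|f(x)-f(x')|$, with coefficients that do not depend on $f$. Route every term along a shortest path. This gives a vector $y'$ with $\sum_\psi R_\psi(f)\le\sum_ey'_e\nabla_ef$, and we take $y=152y'+2c$.

It remains to bound $\sum_ey'_e$. This is the sum of the expressions (5) with each $|g(x)-g(x')|$ replaced by $\mathrm{dist}(x,x')$. We bound the three terms at level $j$.

*First term.* It contributes at most $N/2$.

*Second term.* It contributes $N\Lambda^2\,\mathbb E[\sigma_{\Psi_j}D_{\Psi_j}]$, where $D_\psi=\mathbb E\,\mathrm{dist}(X_0,X_s)$ in the piece $\psi$. For $j\le6$ we have $s=1$, and this is at most $N\Lambda^2$.

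For $j>6$ we have $s=t_{j-6}$. Write $Y=Y_{j-6}$, condition on $\Psi_j=\psi$, and start the walk at $X_0=X$. For each value $z$ of $Y$, apply Lemma 2.5 to $\mathrm{dist}(z,\cdot)$ and the conditional law of $X$. With the triangle inequality and concavity of the square root, this gives
$$D_\psi\le2\,\mathbb E[\mathrm{dist}(X,Y)\mid\Psi_j=\psi]+\sqrt{s\,I(X;Y\mid\Psi_j=\psi)}+1.$$
As $Y$ is determined by $\Psi_{j-6}$, we have $I(X;Y\mid\Psi_j)\le h_{j-6}+\dots+h_{j-1}$. Thus
$$\mathbb E\,D_{\Psi_j}^2\le12\,t_{j-6}\,b_j,\qquad\text{where } b_j=1+r_{j-6}+h_{j-6}+\dots+h_{j-1}.$$
By (4) and Cauchy–Schwarz, the contribution is at most $N\Lambda^{-1/2}\sqrt{24\,\phi_{j-1}b_j}$.

*Third term.* In one piece it equals $|\psi|\,\mathbb E[\kappa^+F]\le|\psi|\,\|\kappa^+\|_{4/3}\|F\|_4$. From $(\kappa^+)^{4/3}\le\kappa^2a^{-2/3}$ we get $\|\kappa^+\|_{4/3}\le\sigma_\psi/\Lambda$. The centre $Y_j$ is determined by $\Psi_j$, so
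$$\|F\|_2^2\le4\,\mathbb E[\mathrm{dist}(X,Y_j)^2\mid\Psi_j=\psi].$$
By Lemma 2.4(a), the mean of $\|F\|_4^2$ over level $j$ is at most $t_j(4r_j+1)$. By (4), the contribution is at most $N\Lambda^{-1/2}\sqrt{2\phi_{j-1}(4r_j+1)}$.

Summing over $j$ with Cauchy–Schwarz and Lemma 2.6 gives
$$\sum_ey'_e=N\cdot O\big(J+\Lambda^2+\Lambda^{-1/2}\log N\big)=O(N\log N/\log\Lambda).\qquad∎$$

## 3. From cuts to the hose model

**Theorem 3.1.** *Let $\Lambda$ be as in Theorem 2.1. On every undirected graph, robust network design in the single-commodity, single-sink and asymmetric hose models can be approximated within $O(\log n/\log\Lambda)$, for both congestion and linear costs. The running time is $\exp((\log n)^{O(\Lambda^6)})$ times a polynomial in the input size.*

*Proof.* Consider first a polytope $\mathcal B$ of supply vectors, and put $\rho(S)=\max_{b\in\mathcal B}|b(S)|$. Each value $\rho(S)$ is computed by linear programming. By the max-flow min-cut theorem, $u$ is feasible if and only if $u(\delta(S))\ge\rho(S)$ for all $S$.

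Given $u$, compute the family $\mathcal S$ of Theorem 2.1 for the capacities $u$. Since $b(V)=0$, the decomposition of $\mathbf 1_S$ gives $\rho(S)\le\sum_Ua_U\rho(U)$. Therefore, if all sets of $\mathcal S$ satisfy their constraints, then $\alpha u$ is feasible.

For congestion, take $u=c$. The optimum lies between $\max_{U\in\mathcal S}\rho(U)/c(\delta(U))$ and $\alpha$ times this number.

For linear costs, run the ellipsoid method [16] with a budget $\lambda^Tu\le z$, testing only the sets of $\mathcal S$ at each query point. It either proves that $z$ is below the optimum, or stops at a point $u$ within the budget such that $\alpha u$ is feasible. Binary search on $z$ gives ratio $2\alpha$. This settles the single-commodity and single-sink models.

For the hose model, assume by symmetry that $\sum_ip_i\ge\sum_jq_j=k>0$. We allow diagonal entries $d_{ii}$, which need no routing. Let
$$A=\Big\{a:0\le a\le p,\ \sum_ia_i=k\Big\},\qquad\mathcal B=\{a-q:a\in A\}.$$
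Fix $a^0\in A$ and put $d^0_{ij}=a^0_iq_j/k$. For every $a\in A$, the matrix $(a_iq_j/k)$ lies in $\mathcal D$. So every $u\in\mathcal U(\mathcal D)$ is feasible for $\mathcal B$ and routes $d^0$.

Conversely, suppose that $u^1$ is feasible for $\mathcal B$ and that $u^0$ routes $d^0$. We claim that $u^1+2u^0\in\mathcal U(\mathcal D)$. Any $d\in\mathcal D$ can be increased until its column sums are $q$ and its row sums are some $a\in A$. Use $u^1$ to move the traffic from $a$ to $q$ along a path decomposition of a flow. What remains to be routed is a matrix with both marginals equal to $q$. As in Valiant's scheme [23], send each unit through an intermediate vertex drawn from $a^0/k$. Each of the two legs forms the demand $d^0$, which proves the claim.

We compute $u^1$ by the first part of the proof, and an optimal $u^0$ by linear programming. ∎

Taking $\Lambda$ to be a large constant, or as large as allowed, gives the following.

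**Corollary 3.1.** *For each $\varepsilon>0$, the problems of Theorem 3.1 can be approximated within $\varepsilon\log n$ in quasi-polynomial time. Hence they are not NP-hard to approximate within $\Omega(\log n)$, unless NP has quasi-polynomial-time algorithms. In time $2^{n^{o(1)}}$ times a polynomial in the input size, they can be approximated within $O(\log n/\log\log n)$.*

For an arbitrary polytope, Theorem 2.1 also gives $d(\delta(S))\le\sum_Ua_U\,d(\delta(U))$, where $d(\delta(S))$ is the demand separated by $S$. So Theorem 3.1 and Corollary 3.1 extend to every class of instances whose flow-cut gap is bounded by a constant.

## 4. Restriction to minor-free graphs

We now allow arbitrary polytopes and restrict the graph. We use the following result of Klein, Plotkin and Rao [17], with the value of $\beta$ due to Conroy and Filtser [10].

> Given a $K_r$-minor-free graph with edge lengths $\lambda$ and a number $\Delta>0$, one can sample in polynomial time a partition of the vertices with two properties. Any two vertices in the same part are at distance at most $\Delta$. Each edge $e$ is cut with probability at most $\beta\lambda_e/\Delta$, where $\beta=O(\log r)$.

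**Theorem 4.1.** *Let $G$ be $K_r$-minor-free and let $2\le h\le n$ be an integer. For any polytope $\mathcal D$, robust network design with linear costs or minimum congestion has a randomized $O(\log r\cdot\log n/\log h)$-approximation. Its running time is $2^{O(h^4\log h)}$ times a polynomial in the input size.*

The algorithm groups the levels of a hierarchical partition into windows with few terminals, and solves each window almost exactly by the next lemma.

**Lemma 4.1.** *An instance with linear costs and $k$ commodities can be approximated within a factor 2 in time $(k+1)^{O(k)}$ times a polynomial in the input size.*

*Proof.* Let $M_j=\max_{d\in\mathcal D}d_j$. Consider the vectors $z$ with $z_j\in\{0,M_j/k,\dots,M_j\}$, and keep those dominated by a point of $\mathcal D$. Linear programming finds the cheapest $u$ that routes every kept vector, and its cost is at most the optimum.

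The vector with the single non-zero entry $M_j$ is kept. Thus every $d\in\mathcal D$ is dominated by a kept vector plus the average of these $k$ vectors. So $2u$ routes $d$. ∎

*Proof of Theorem 4.1.* It suffices to give, for linear costs, a solution that is always feasible and has the stated expected cost. Repetition then gives the ratio with high probability, and [1, Lemma 4.1] transfers it to congestion.

Contract the edges of cost zero. Let $\mathrm{dist}$ be the shortest-path metric of $\lambda$, and let $B(x,R)$ denote its closed balls. Let $u^*$ be an optimal solution, of cost $\mathrm{OPT}$.

*The hierarchy.* The levels $i$ range from a bottom level with $2^i<\min_e\lambda_e$ to a top level with $2^i$ at least the diameter. At the top level take the partition $\{V\}$. At every other level, contract the edges with $\lambda_e\le2^i/(2n)$ and sample a partition with $\Delta=2^{i-1}$. After the contraction is undone, its parts have diameter at most $2^i$.

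The *clusters* of level $i$ are the parts of the common refinement of the partitions of levels $i$ and above. The bottom clusters are singletons. We have
$$\Pr[e\text{ joins two clusters of level }i]\le4\beta\lambda_e/2^i,\tag{6}$$
and this probability is zero when $2^i\ge2n\lambda_e$.

Choose a hub $r_T$ in each cluster $T$. If $T$ has level $i=i(T)$, its *type* is $\lfloor\log_h|B(r_T,2^{i+1})|\rfloor$. The ball of a child is contained in the ball of its parent, so types do not increase downwards. *Mark* a cluster in each of the following cases:

- it is at the top or the bottom level;
- its level is a multiple of $h$;
- its type is smaller than that of its parent.

*The windows.* Let $T$ be a marked cluster above the bottom level. Its *inner* clusters are $T$ and the descendants reached from $T$ through unmarked clusters only, the descendant itself being unmarked. Its *leaves* are the marked children of inner clusters; they partition $T$. The inner clusters occupy at most $h$ levels, and all have the type $\tau$ of $T$.

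At each of these levels $j$, choose among the hubs of inner clusters a maximal set of *terminals* at pairwise distance more than $2^{j+2}$. The only terminal at level $i(T)$ is $r_T$. For $j<i(T)$, the balls of radius $2^{j+1}$ around the terminals are disjoint, and each has at least $h^\tau$ vertices. They lie in $B(r_T,2^{i(T)+1})$, which has fewer than $h^{\tau+1}$ vertices. So the window has at most $h^2$ terminals.

Assign each leaf $T'$ to a terminal of the level of its parent that is nearest to the hub of that parent. Every vertex of $T'$ is within $10\cdot2^{i(T')}$ of this terminal. Let $p_T$ map each vertex of $T$ to the terminal of its leaf, and each vertex outside $T$ to $r_T$.

*The solution.* We add up two kinds of capacity, always installed along shortest paths.

1. For each window $T$, consider the complete graph on its terminals, with costs $\mathrm{dist}$. Replace each commodity $xy$ by $p_T(x)p_T(y)$, merging equal pairs and discarding loops. This maps $\mathcal D$ linearly to a polytope with at most $h^4$ commodities. Install the solution given by Lemma 4.1.
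2. For each leaf $T'$, install a *spoke* of capacity $\max_{d\in\mathcal D}d(\delta(T'))$ from $r_{T'}$ to its terminal.

To route $d\in\mathcal D$, route its image in every window. Consider a commodity $xy$ and a marked cluster $T$ that contains $x$ but not $y$. By induction from the bottom, the commodity is carried from $x$ to $r_T$. Indeed, it reaches the hub of the leaf containing $x$, follows the spoke to $p_T(x)$, and uses the flow of the window from $p_T(x)$ to $p_T(y)=r_T$.

In the lowest marked cluster containing both $x$ and $y$, the two halves are joined by two spokes and the flow of that window. A spoke carries only commodities separated by its leaf. So the solution is feasible.

*The cost.* Let $Z=\sum_{T\text{ marked}}2^{i(T)}u^*(\delta(T))$. Since $u^*(\delta(T'))\ge\max_dd(\delta(T'))$, the spokes cost at most $10Z$.

The image of $u^*$ under $p_T$ is feasible for window $T$, and it costs $\sum_{e=xy}u^*_e\,\mathrm{dist}(p_T(x),p_T(y))$. In this sum:

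- an edge of $\delta(T)$ has distance at most $2^{i(T)}$;
- an edge joining two leaves $T'$ and $T''$ has distance at most $\lambda_e+10\cdot2^{i(T')}+10\cdot2^{i(T'')}$;
- all other edges have distance zero.

Each edge joins two leaves in exactly one window. The total cost of the solution is therefore at most $2(\mathrm{OPT}+11Z)+10Z$.

To bound $\mathbb EZ$, fix an edge $e$ and one of its endpoints $x$. Suppose that the cluster of level $i$ containing $x$ has smaller type than its parent. The ball defining its type contains $B(x,2^i)$, and the ball defining the type of its parent is contained in $B(x,2^{i+3})$. Hence
$$\lfloor\log_h|B(x,2^i)|\rfloor<\lfloor\log_h|B(x,2^{i+3})|\rfloor .$$
This condition does not depend on the random partition, and it holds for at most $3\log_hn$ values of $i$.

The levels with $2^i\le\lambda_e$ contribute at most $2\lambda_eu^*_e$ for this endpoint. Those with $2^i\ge2n\lambda_e$ contribute nothing. In between there are $O(\log n)$ levels. Only $O(1+\log n/h)+3\log_hn$ of them, fixed in advance, can carry a marked cluster containing $x$ that cuts $e$. By (6), each of these contributes at most $4\beta\lambda_eu^*_e$ in expectation. So $\mathbb EZ=O(\beta\log n/\log h)\cdot\mathrm{OPT}$. ∎

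Taking $h=\lceil(\log n)^{1/5}\rceil$ makes the running time polynomial. The $\Omega(\log n/\log\log n)$ lower bounds of [1, Theorems 3.1 and 4.1] are proved on series-parallel graphs, which are planar and exclude $K_4$. Taking instead $h=\lceil n^{\eta/5}\rceil$ gives a constant ratio.

**Corollary 4.1.** *On planar graphs, and on $K_r$-minor-free graphs for each fixed $r\ge4$, robust network design with linear costs or minimum congestion has a randomized polynomial-time $O(\log n/\log\log n)$-approximation. Under randomized ETH, this is optimal up to a constant factor. For each $\eta\in(0,1)$, an $O(1/\eta)$-approximation can be computed in time $2^{O(n^\eta)}$ times a polynomial in the input size.*
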